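# Synchronisation of random dynamical systems without local stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a random dynamical system with memoryless noise and an ergodic stationary law $\rho$. We prove that the probability that two independent $\rho$-distributed points synchronise equals the largest measure of a set all of whose pairs synchronise with positive probability. This number is $0$ or the reciprocal of an integer. No stability, continuity or compactness is assumed. This removes the standing hypotheses of Newman's synchronisation criterion and replaces his rectangle condition by a sharp one.

We then consider equations on $\mathbb R^N$ with non-degenerate additive noise, and Langevin equations. Whenever they have a stationary law, the two-point accessibility condition in Newman's criterion and in later criteria holds automatically. Local synchronisation therefore implies global synchronisation, for an arbitrary locally Lipschitz drift.

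## 1. Introduction

### 1.1 Setting

Time is $\mathbb Z$ or $\mathbb R$. Let $(\theta^t)$ be a group of measure-preserving maps of a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $\mathcal F_r^t$, $r\le t$, be sub-$\sigma$-algebras that increase with the interval $[r,t]$ and satisfy $(\theta^u)^{-1}\mathcal F_r^t=\mathcal F_{r+u}^{t+u}$. Infinite indices denote the generated $\sigma$-algebras. The noise is *memoryless*: $\mathcal F_{-\infty}^t$ and $\mathcal F_t^\infty$ are independent.

Let $(X,\mathcal B)$ be a standard Borel space. A *random dynamical system* is a family of maps $\varphi_t^\omega:X\to X$, $t\ge0$, such that $(\omega,x)\mapsto\varphi_t^\omega x$ is $\mathcal F_0^t\otimes\mathcal B$-measurable and
$$\varphi_0^\omega=\mathrm{id},\qquad \varphi_{t+u}^\omega=\varphi_u^{\theta^t\omega}\circ\varphi_t^\omega .$$
Let $P_t(x,\cdot)$ be the law of $\varphi_tx$. Fix a stationary probability measure $\rho$ that is *ergodic*: a bounded function with $P_th=h$ $\rho$-a.e. for each $t$ is $\rho$-a.e. constant.

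When $X$ is a metric space, write $(x,y)\leadsto(x',y')$ if for every neighbourhood $O$ of $(x',y')$ there is $t\ge 0$ with $\mathbb P((\varphi_tx,\varphi_ty)\in O)>0$.

### 1.2 Known results

In *Newman's setting* [N1], $X$ is a Borel subset of a complete separable metric space, the maps are continuous, and the system is right-continuous in time. The system is *stable* if, with positive probability, the images of some open set meeting $\operatorname{supp}\rho$ have diameters tending to $0$.

For stable systems, Le Jan's theorem ([LJ], in the form given in [N1]) says the following. Almost surely $X$ splits, up to a null set, into a deterministic number $n_\rho$ of open sets of measure $1/n_\rho$. Points in the same set synchronise, and points in different sets do not.

Call $p\in\operatorname{supp}\rho$ *transitive* if every open set of positive measure can be reached from $p$ with positive probability. Let $\mathfrak C$ be the set of pairs with $(x,y)\leadsto(p,p)$ for some transitive $p$.

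> **Newman's theorem** [N1]. A stable system has $n_\rho=1$ if and only if $\mathfrak C$ contains a rectangle $A\times B$ with $\rho(A)>0$ and $\rho(B)=1$.

The other general local-to-global criteria known to me also assume continuity, some form of local stability, and an accessibility condition.

- For almost sure synchronisation on compact spaces, see Baxendale [Ba], Newman [N2] and Malicet [M, Proposition 4.18].
- For synchronisation in probability, see Flandoli, Gess and Scheutzow [FGS, Theorem 2.23] and the extension by Liu and Sun [LS].
- The most recent criterion, by Gess, Gvalani and Hu [GGH], also gives synchronisation in probability. It assumes mixing, weak stability on a region, and that every pair of points can reach that region.

For non-degenerate additive noise, [FGS] verifies its accessibility conditions when the drift is one-sided Lipschitz and is either a gradient or monotone on large sets.

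### 1.3 The general theorem

An *invariant relation* is a family $(\sim_\omega)$ of equivalence relations on $X$ such that $\{(\omega,x,y):x\sim_\omega y\}\in\mathcal F_0^\infty\otimes\mathcal B\otimes\mathcal B$ and
$$x\sim_\omega y\iff \varphi_t^\omega x\sim_{\theta^t\omega}\varphi_t^\omega y\qquad(t\ge0).$$
The main example is *synchronisation*, $d(\varphi_t^\omega x,\varphi_t^\omega y)\to0$, on a separable metric space. It is measurable if time is discrete or trajectories are right-continuous. Synchronisation at a given exponential rate and exact coalescence are further examples.

Write $[x]_\omega$ for the class of $x$, and put
$$q(x,y)=\mathbb P(x\sim_\omega y),\qquad S=\{q>0\},\qquad s=\iint q\,d\rho\,d\rho .$$

**Theorem A.** *For every system as in §1.1 and every invariant relation, the following hold.*

1. *Either $s=0$ and almost surely every class is $\rho$-null, or $s=1/n$ for an integer $n$ and almost surely there are $n$ classes of measure $1/n$.*

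2. *We have*
$$s=\max\{\rho(A):A\in\mathcal B,\ A\times A\subset S\}.$$

3. *The following are equivalent:*
   - *(a) $s=1$;*
   - *(b) $q=1$ on $G\times G$ for some set $G$ of full measure;*
   - *(c) $S$ contains a measurable rectangle $A\times B$ with $\rho(A)+\rho(B)>1$;*
   - *(d) every coupling of $\rho$ with itself gives $S$ positive mass.*

4. *Suppose $X$ is a separable metric space, $x\sim_\omega y$ implies $d(\varphi_t^\omega x,\varphi_t^\omega y)\to0$, and $s=1/n$. Then the sample measure $\mu_\omega$ (recalled in §2) is almost surely uniform on $n$ points, one in each class of positive measure.*

Thus, if synchronisation is merely *possible* for all pairs in a set of measure greater than $1/2$, it is *almost sure* for all pairs in a set of full measure. Parts 1 and 4 give Le Jan's decomposition without stability, with measurable sets in place of open ones.

**Corollary.** *For a stable system in Newman's setting,*
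$$1/n_\rho=\max\{\rho(A):A\in\mathcal B,\ A\times A\subset\mathfrak C\}.$$
*Moreover, $n_\rho=1$ if and only if $\mathfrak C$ contains a measurable rectangle $A\times B$ with $\rho(A)+\rho(B)>1$.*

Newman's criterion is the case $\rho(B)=1$. In §3 we show that the threshold is sharp for every value of $\rho(A)$, and that Theorem A covers synchronising systems that are not stable.

### 1.4 Additive noise

Consider
$$dZ_t=b(Z_t)\,dt+\Sigma\,dW_t\qquad\text{on }\mathbb R^N, \tag{1}$$
where $b$ is locally Lipschitz, $\Sigma$ is a constant matrix and $W$ is a Brownian motion. Let $\varphi_tx$ be the solution starting at $x$. We treat three cases.

- **(I)** $\Sigma$ has rank $N$.
- **(II)** Equation (1) is a Langevin equation $dZ^1=Z^2\,dt$, $dZ^2=(F(Z^1)-\gamma Z^2)\,dt+\sigma\,dW$, with constants $\gamma$ and $\sigma>0$. The force $F$ need not be a gradient.
- **(III)** $b$ is globally Lipschitz, and every $P_t(x,\cdot)$, $t>0$, is equivalent to Lebesgue measure.

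Following [FGS], call the system *weakly asymptotically stable* if there are a non-empty open set $U$, times $t_j\to\infty$ and an event $E$ with $\mathbb P(E)>0$ such that $1_E|\varphi_{t_j}x-\varphi_{t_j}y|\to0$ in probability for all $x,y\in U$.

**Theorem B.** *Assume (I), (II) or (III). Assume that the solution from each fixed point almost surely does not explode, and that there is a stationary probability measure $\rho$.*

1. *For all $x,y,p\in\mathbb R^N$ we have $(x,y)\leadsto(p,p)$.*

2. *Fix $\alpha\ge0$ and consider the event $\{e^{\alpha t}|\varphi_tx-\varphi_ty|\to0\}$. Either it has probability $1$ for all $x,y$, or for every $x$ it has probability $0$ for Lebesgue-almost every $y$.*

3. *We have $|\varphi_tx-\varphi_ty|\to0$ in probability for all $x,y$ if and only if the system is weakly asymptotically stable.*

4. *Let $b\in C^1$ and put*
$$L(\omega,x)=\sup\{\|D\varphi_t^\omega(y)\|:0\le t\le1,\ |y-x|\le1\},$$
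*with $L=\infty$ if one of these solutions explodes by time $1$. Assume $\log L\in L^1(\mathbb P\otimes\rho)$, which is automatic if $b$ is one-sided Lipschitz. If the top Lyapunov exponent*
$$\lambda=\inf_{m\in\mathbb N}\frac1m\int\log\|D\varphi_m^\omega(x)\|\,d(\mathbb P\otimes\rho)$$
*is negative, then for all $x,y$,*
$$\limsup_{t\to\infty}\frac1t\log|\varphi_tx-\varphi_ty|\le\lambda\qquad\text{almost surely.}$$

For these equations the accessibility hypotheses of [N1] and [GGH] can therefore be deleted, and pairwise synchronisation needs neither the gradient nor the monotonicity assumption of [FGS]. We make no claim about the sign of $\lambda$, or about convergence uniformly on compact sets.

**Sources of ideas.** The finite-state prototype of Theorem A(1)–(2) is Friedman's theorem on synchronisable sets of maximal weight in the road colouring problem [F]. Sample measures and the two-point measure $\nu$ below come from [LJ] and [Ba]. Testing $\nu$ on a rectangle is Newman's idea [N1]. The proof of Theorem B(1) uses Bony's invariance argument [Bo]. The deduction of B(3) from B(1) follows the pattern of [FGS] and [GGH], and the local estimate in B(4) is the usual stable manifold argument. The main new steps are Steps 1, 2 and 4 of §2 and the dilation argument of §4.2.

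## 2. Proof of Theorem A

Invariance of the relation and independence give $q(x,y)=\mathbb E\,q(\varphi_tx,\varphi_ty)$. Hence
$$\mathbb P\big((\varphi_tx,\varphi_ty)\in S\big)>0\ \text{ for some }t\quad\Longrightarrow\quad(x,y)\in S. \tag{2}$$

Let $\Theta^t(\omega,x)=(\theta^t\omega,\varphi_t^\omega x)$. If $\pi$ is any stationary law, independence shows that $\Theta^t$ preserves $\mathbb P\otimes\pi$ on $\mathcal F_0^\infty\otimes\mathcal B$. The following lemma goes back to Kakutani. We will apply it both to $\varphi$ and to the two-point motion $\varphi\times\varphi$.

**Lemma 1.** *Let $\pi$ be stationary. Let $f$ be bounded and $\mathcal F_0^\infty\otimes\mathcal B$-measurable, with $f\circ\Theta^t=f$ $(\mathbb P\otimes\pi)$-a.e. for each $t$. Put $\bar f(x)=\mathbb Ef(\cdot,x)$. Then $f=\bar f$ a.e., and $P_t\bar f=\bar f$ $\pi$-a.e.*

*Proof.* Since $f=f\circ\Theta^k$, the conditional expectation of $f$ given $\mathcal F_0^k\otimes\mathcal B$ is $\bar f(\varphi_k^\omega x)$. It has $L^2$ norm $\|\bar f\|_2$ and converges to $f$ in $L^2$ as $k\to\infty$. So $\|f\|_2=\|\bar f\|_2$. As $\bar f$ is an orthogonal projection of $f$, they are equal. Integrating $f\circ\Theta^t=f$ over $\omega$ gives the last claim. ∎

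### Step 1. The classes have equal mass

Let $f(\omega,x)=\rho([x]_\omega)$, so that $\int f\,d(\mathbb P\otimes\rho)=s$. Fix $t$ and put
$$g(\omega,z)=\rho\{x:\varphi_t^\omega x\sim_{\theta^t\omega}z\}.$$
The two conditions $x\sim_\omega y$ and $\varphi_t^\omega x\sim_{\theta^t\omega}z$ hold together exactly when both $\varphi_t^\omega x$ and $\varphi_t^\omega y$ lie in $[z]_{\theta^t\omega}$. Integrating over $x,y,z$ and $\omega$ gives, for the inner product of $L^2(\mathbb P\otimes\rho)$,
$$\langle f,f\circ\Theta^t\rangle=\mathbb E\int g(\omega,z)^2\,\rho(dz).$$
The map $\varphi_t$ is independent of $\mathcal F_t^\infty$, and $\rho$ is stationary. Therefore
$$\mathbb E[g(\cdot,z)\mid\mathcal F_t^\infty]=\int P_t(x,[z]_{\theta^t\omega})\,\rho(dx)=f(\theta^t\omega,z).$$
Jensen's inequality gives $\langle f,f\circ\Theta^t\rangle\ge\|f\|_2^2$. Since $\|f\circ\Theta^t\|_2=\|f\|_2$, it follows that $\|f-f\circ\Theta^t\|_2^2\le0$. By Lemma 1 and ergodicity, $f=s$ a.e.

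So, almost surely, $\rho$-almost every point lies in a class of measure exactly $s$. If $s=0$, no class has positive measure. If $s>0$, finitely many classes of measure $s$ cover a set of full measure, so $s=1/n$. This proves part 1.

If $s=0$, then $(\rho\otimes\rho)(S)=0$, and part 2 follows at once.

### Step 2. Large squares inside $S$

Assume $s=1/n$. Applying Fubini's theorem to an independent $\rho$-distributed sequence, we can fix points $z_1,z_2,\ldots$ such that, almost surely, the classes $[z_j]_\omega$ are precisely the $n$ classes of measure $1/n$, with repetitions.

The relation is $\mathcal G\otimes\mathcal B\otimes\mathcal B$-measurable for some countably generated $\mathcal G\subset\mathcal F_0^\infty$. Take a refining sequence of finite partitions generating $\mathcal G$. Let $H_k(\omega)$ be the cell of the $k$-th partition that contains $\omega$. For each cell $H$ of positive probability, define the measurable set
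$$D(j,H)=\{x:\mathbb P(x\sim z_j\mid H)>1/2\}.$$
Two events of conditional probability greater than $1/2$ intersect with positive probability. Hence $D(j,H)\times D(j,H)\subset S$.

By martingale convergence, for each $x$ and $j$,
$$\mathbb P(x\sim z_j\mid H_k(\omega))\longrightarrow1_{\{x\sim_\omega z_j\}}\qquad\text{for a.e. }\omega. \tag{3}$$
Almost every $x$ has $q(x,z_j)>0$ for some $j$, and then lies in some $D(j,H)$ by (3). We record this for §4.

**Lemma 2.** *If $s>0$, then $X$ is covered, up to a null set, by countably many measurable sets $D$ with $D\times D\subset S$.*

By Fubini's theorem, choose $\omega_0$ such that all cells $H_k(\omega_0)$ have positive probability, $\rho([z_1]_{\omega_0})=1/n$, and (3) holds at $\omega_0$ with $j=1$ for $\rho$-a.e. $x$. Put
$$A=\bigcup_{l}\bigcap_{k\ge l}D(1,H_k(\omega_0)).$$
Then $A$ agrees with $[z_1]_{\omega_0}$ up to a null set, so $\rho(A)=1/n$. Any two points of $A$ lie in a common $D(1,H_k(\omega_0))$, so $A\times A\subset S$. Thus the value $s$ in part 2 is attained.

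### Step 3. Sample measures

This step is classical and does not involve the relation. We include it to show that continuity is not needed.

Put $\mu_\omega^t=(\varphi_t^{\theta^{-t}\omega})_*\rho$. For bounded $\mathcal F_0^\infty\otimes\mathcal B$-measurable $h$, write $\mu^t(h)=\int h(\omega,x)\,\mu^t_\omega(dx)$. By the cocycle property, independence and stationarity, $\mu^t(h)$ is a martingale for the increasing filtration $(\mathcal F_{-t}^\infty)_{t\ge0}$.

Give $X$ an auxiliary compact metrisable topology with Borel $\sigma$-algebra $\mathcal B$. Apply martingale convergence to a countable dense set of continuous functions. Almost surely, $\mu_\omega^k$ then converges weakly along the integers to a probability measure $\mu_\omega$, the *sample measure*. It is $\mathcal F_{-\infty}^0$-measurable.

The identity $\mathbb E[\mu(h)\mid\mathcal F_{-t}^\infty]=\mu^t(h)$ holds for $h(\omega,x)=1_E(\omega)u(x)$ with $E\in\mathcal F_0^\infty$ and $u$ continuous. By the monotone class theorem it holds for all $h$ as above. Consequently $\mathbb E\mu_\omega=\rho$, and for all such $h$,
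$$\mu^t(h)\to\mu(h)\quad\text{in }L^1(\mathbb P)\quad\text{as }t\to\infty. \tag{4}$$

We have $(\varphi_r^\omega)_*\mu_\omega^t=\mu_{\theta^r\omega}^{t+r}$. Applying (4) to $h=u(\varphi_r^\omega x)$ gives $(\varphi_r^\omega)_*\mu_\omega=\mu_{\theta^r\omega}$ almost surely, for each $r\ge0$. Since $\mu_\omega$ is independent of $\mathcal F_0^\infty$, the measure
$$\nu=\mathbb E[\mu_\omega\otimes\mu_\omega]$$
is stationary for the two-point motion. It is symmetric, with marginals $\rho$.

### Step 4. The upper bound

Assume $s=1/n$. The preimage of $[z_j]_\omega$ under $\varphi_t^{\theta^{-t}\omega}$ is either empty or a class of $\sim_{\theta^{-t}\omega}$. By part 1, $\mu_\omega^t([z_j]_\omega)\le1/n$ almost surely. By the martingale property its expectation is $\mathbb E\rho([z_j]_\omega)=1/n$, so it equals $1/n$ almost surely. By (4),
$$\mu_\omega([z_j]_\omega)=1/n\qquad\text{almost surely, for all }j. \tag{5}$$
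Thus $\mu_\omega$ is carried by these $n$ classes. Using the independence of past and future, for $B\in\mathcal B$ we get
$$\int_{B\times X}q\,d\nu=\mathbb E\int_B\mu_\omega([x]_\omega)\,\mu_\omega(dx)=\frac{\rho(B)}n .$$
Apply Lemma 1 to the two-point motion, the law $\nu$ and the invariant function $1_{\{x\sim_\omega y\}}$. It shows that $q\in\{0,1\}$ $\nu$-a.e., that is, $q=1_S$ $\nu$-a.e. Hence
$$\nu\big(S\cap(B\times X)\big)=\rho(B)/n. \tag{6}$$
If $A\times A\subset S$, then
$$\rho(A)^2\le\mathbb E[\mu_\omega(A)^2]=\nu(A\times A)\le\rho(A)/n .$$
So $\rho(A)\le1/n$, which completes part 2.

### Step 5. Parts 3 and 4

If $s=1$, there is $z$ such that $G=\{x:q(x,z)=1\}$ has full measure. By transitivity $q=1$ on $G\times G$, so (a) implies (b). Clearly (b) implies (c). Any coupling gives $A\times B$ mass at least $\rho(A)+\rho(B)-1$, so (c) implies (d).

Suppose (a) fails. If $s=0$, the coupling $\rho\otimes\rho$ violates (d). If $s=1/n$ with $n\ge2$, then $\frac n{n-1}\nu|_{S^c}$ has both marginals equal to $\rho$, by (6) and symmetry, and it violates (d). This proves part 3.

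For part 4, put $\bar d=\min(d,1)$. Stationarity of $\nu$ and invariance of the relation give, for every $k$,
$$\int q\,\bar d\,d\nu=\mathbb E\int1_{\{x\sim_\omega y\}}\,\bar d(\varphi_k^\omega x,\varphi_k^\omega y)\,d\nu .$$
The right side tends to $0$ by dominated convergence. By independence, the left side equals
$$\mathbb E\iint1_{\{x\sim_\omega y\}}\,\bar d(x,y)\,\mu_\omega(dx)\,\mu_\omega(dy).$$
So this quantity vanishes, and the restriction of $\mu_\omega$ to each class in (5) is concentrated at one point. ∎

## 3. The corollary and two examples

Suppose that $\varphi_tx_i\to\varphi_tx$ almost surely whenever $x_i\to x$. By Fatou's lemma, $(x,y)\mapsto\mathbb P((\varphi_tx,\varphi_ty)\in O)$ is then lower semicontinuous for open $O$. The Markov property shows that $\leadsto$ is transitive. This applies both here and in §4.

*Proof of the Corollary.* Take $\sim$ to be synchronisation, so that $s=1/n_\rho$.

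By stability and second countability, some fixed open set $V$ meeting $\operatorname{supp}\rho$ contracts with positive probability. Thus $V\times V\subset S$. Choose $p'\in V\cap\operatorname{supp}\rho$. If $(x,y)\leadsto(p,p)$ with $p$ transitive, then $(p,p)\leadsto(p',p')$, so $(x,y)$ can reach $V\times V$. By (2), $\mathfrak C\subset S$.

By the ergodic theorem there is a set $G$ of full measure whose trajectories almost surely visit every open set of positive measure at arbitrarily large times. If $x\in G$ and $(x,y)\in S$, then $(x,y)\leadsto(p,p)$ for every $p\in\operatorname{supp}\rho$. Points of $G\cap\operatorname{supp}\rho$ are transitive. Hence
$$S\cap(G\times G)\subset\mathfrak C\subset S,$$
and Theorem A(2)–(3) gives both claims. ∎

**Example 1 (sharpness).** Let $Y=\{0,1\}^{\mathbb N}$ with the fair coin measure $\beta$, and let $X=Y\times\mathbb Z_n$ with $n\ge2$. Iterate independent copies of the map
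$$(y,i)\mapsto(\xi,\ i+\eta(y)).$$
Here $\xi$ has law $\beta$, and $\eta:Y\to\mathbb Z_n$ is an independent random locally constant function. Its law charges each of the countably many such functions.

The measure $\rho=\beta\otimes\text{uniform}$ is stationary. It is ergodic because $P_1(x,\cdot)\ge c\rho$ for a constant $c>0$. The maps are locally constant, so the system is stable.

After one step, any two points have the same $Y$-coordinate, and the difference of their $\mathbb Z_n$-coordinates never changes again. So $n_\rho=n$, and $\mathfrak C=S$ consists of all pairs except those of the form $((y,i),(y,j))$ with $i\neq j$.

For every Borel $C\subset Y$, the set $S$ contains $(C\times\mathbb Z_n)\times(C^c\times\mathbb Z_n)$. Thus $\rho(A)+\rho(B)=1$ does not suffice, whatever the value of $\rho(A)$. Also $(\rho\otimes\rho)(S)=1$, so containment of a rectangle cannot be weakened to containment up to a $\rho\otimes\rho$-null set.

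**Example 2 (synchronisation without stability).** On $X=\mathbb Z_2^{\mathbb N}$ iterate $x\mapsto Tx+\xi$. Here $T$ is the left shift, and $\xi$ has independent coordinates with $\mathbb P(\xi_i=1)=2^{-i}$, $i\ge1$.

For independent copies $\xi^{(k)}$, the terms of $\sum_{k\ge0}T^k\xi^{(k)}$ almost surely contain finitely many ones in total. The law $\rho$ of this sum is stationary and is carried by the finitely supported sequences. Any two such sequences coalesce, so $\rho$ is ergodic and $s=1$. However, every non-empty open set is eventually mapped onto $X$, so the system is not stable.

## 4. Proof of Theorem B

### 4.1 Preliminaries

Solve (1) pathwise on two-sided Wiener space, and send a solution to a cemetery point $\partial$ when it explodes. This gives a system on $\mathbb R^N\cup\{\partial\}$ in the sense of §1.1. By non-explosion and continuous dependence on initial data, $\varphi_tx_i\to\varphi_tx$ almost surely whenever $x_i\to x$ in $\mathbb R^N$.

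In case (I), the law of a solution on $C([0,t],\mathbb R^N)$ is equivalent to its law for $b=0$. In case (II), it is equivalent to its law for $F=0$, $\gamma=0$. Both facts follow from Girsanov's theorem stopped on leaving large balls, because neither process explodes. At time $t>0$ the reference processes are non-degenerate Gaussian vectors. So in all three cases every $P_t(x,\cdot)$, $t>0$, is equivalent to Lebesgue measure.

Doob's theorem [DZ, Theorem 4.2.1] applies to a stochastically continuous Markov semigroup with mutually equivalent transition probabilities and a stationary law. It shows that $\rho$ is ergodic and equivalent to Lebesgue measure, and that
$$P_t(x,B)\to\rho(B)\qquad\text{for all }x\in\mathbb R^N\text{ and all Borel }B. \tag{7}$$

The difference $V_t=\varphi_t(x+v)-\varphi_tx$ is continuously differentiable, with
$$\dot V_t=b(\varphi_tx+V_t)-b(\varphi_tx),\qquad V_0=v. \tag{8}$$
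The next lemma is a version of the swift transitivity of [FGS].

**Lemma 3.** *For all $x,z,v\in\mathbb R^N$ we have $(x,x+v)\leadsto(z,z+v)$.*

*Proof.* We claim that there is a constant $C=C(x,z,v)$ such that, for all $t,\varepsilon\in(0,1]$, with positive probability
$$|\varphi_tx-z|<\varepsilon\qquad\text{and}\qquad\sup_{r\le t,\ |w|\le|v|+1}|b(\varphi_rx+w)-b(\varphi_rx)|\le C .$$
In case (III) this is immediate.

In case (I), equivalence of path laws shows that, with positive probability, $\varphi_rx$ stays within $\varepsilon$ of $x+(r/t)(z-x)$ on $[0,t]$. It then stays in a bounded set independent of $t$, and the claim follows.

In case (II), let $h$ be the cubic polynomial with $(h,\dot h)(0)=x$ and $(h,\dot h)(t)=z$. By Hermite's interpolation formula, $\sup_{[0,t]}|h|$ is bounded uniformly in $t\le1$. By equivalence of path laws, $\varphi_rx$ stays within $\varepsilon$ of $(h(r),\dot h(r))$ with positive probability. Since $b(y+w)-b(y)$ does not depend on the velocity component of $y$, the claim follows.

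On the event in the claim, (8) gives $|V_t-v|\le Ct$ whenever $Ct<1$. Now take $t$ and $\varepsilon$ small. ∎

### 4.2 Proof of part 1

The idea is that if the difference of two solutions cannot leave a closed set $K$, then it cannot leave any integer dilate $kK$.

Fix $(x_0,y_0)$. Put $v_0=y_0-x_0$ and
$$K=\{v:(x_0,y_0)\leadsto(0,v)\}.$$
This set is closed. By Lemma 3 and transitivity, for every $x$,
$$v\in K\iff(x_0,y_0)\leadsto(x,x+v).$$
In particular $v_0\in K$, and it suffices to prove that $0\in K$.

Let $v\in K$ and $x\in\mathbb R^N$. Every point in the support of the law of $(\varphi_tx,\varphi_t(x+v))$ is reachable from $(x_0,y_0)$ in the sense of $\leadsto$. So the path $V$ in (8) almost surely lies in $K$ at all rational times, and hence at all times.

Suppose that $v$ is a nearest point of $K$ to some $u\in\mathbb R^N$. Then $|u-V_t|^2$ is minimal at $t=0$. Differentiating there gives
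$$\langle u-v,\ b(x+v)-b(x)\rangle\le0\qquad\text{for every }x.$$
Fix an integer $k\ge1$. Apply this inequality at $x,\,x+v,\ldots,x+(k-1)v$ and add. The sum telescopes to
$$\langle u-v,\ b(x+kv)-b(x)\rangle\le0 .$$
Now $v$ is a nearest point of $K$ to $u$ exactly when $kv$ is a nearest point of $kK$ to $ku$. Therefore, for every $u$ and every nearest point $w$ of $kK$ to $u$,
$$\langle u-w,\ b(x+w)-b(x)\rangle\le0\qquad\text{for every }x. \tag{9}$$

Put $Z_t=\varphi_t(0)$, $U_t=\varphi_t(kv_0)-Z_t$ and $g(t)=\operatorname{dist}(U_t,kK)^2$. Fix a noise path for which neither solution explodes, and a compact time interval $[0,\tau]$. Let $w_t$ be a nearest point of $kK$ to $U_t$. On $[0,\tau]$ the points $Z_t$, $U_t$ and $w_t$ are bounded.

We have $g(t+r)\le|U_{t+r}-w_t|^2$, with equality at $r=0$. So the upper right derivative of $g$ satisfies
$$\begin{aligned}
D^+g(t)&\le2\langle U_t-w_t,\ b(Z_t+U_t)-b(Z_t)\rangle\\
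&\le2\langle U_t-w_t,\ b(Z_t+U_t)-b(Z_t+w_t)\rangle\ \le\ 2\ell\,g(t).
\end{aligned}$$
The second inequality is (9), and $\ell$ is a Lipschitz constant of $b$ on a large ball. Since $g$ is continuous and $g(0)=0$, Gronwall's inequality gives $g\equiv0$. Hence, almost surely,
$$|\varphi_t(kv_0)-\varphi_t(0)|\ge k\operatorname{dist}(0,K)\qquad\text{for all }t\ge0.$$

Choose a ball, of radius $R$ say, with $\rho$-measure greater than $1/2$. By (7), for large $t$ each of the two solutions lies in this ball with probability greater than $1/2$. So with positive probability both do. It follows that $k\operatorname{dist}(0,K)\le2R$. As $k$ is arbitrary and $K$ is closed, $0\in K$. ∎

### 4.3 Proof of part 2

Let $x\sim_\omega y$ mean that either both trajectories reach $\partial$, or neither does and $e^{\alpha t}|\varphi_t^\omega x-\varphi_t^\omega y|\to0$. This is an invariant relation.

If $s=0$, Theorem A(1) gives $\int q(x,y)\,\rho(dy)=\mathbb E\rho([x]_\omega)=0$ for every $x$. This is the second alternative.

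Suppose $s>0$. We first find a ball $U$ with $U\times U\subset S$. By Lemma 2 and inner regularity, there are finitely many disjoint compact sets $C_i\subset\mathbb R^N$ with $C_i\times C_i\subset S$ whose union $C$ has $\rho(C)>0.9$. Choose $\eta>0$ so that any two points of $C$ at distance less than $\eta$ lie in the same $C_i$.

The sets $\{x:P_k(x,C)\ge0.9\}$, $k\in\mathbb N$, are closed, because $P_k(\cdot,C)$ is upper semicontinuous. By (7) they cover $\mathbb R^N$. By Baire's theorem one of them contains a ball $U$, with centre $x_1$ say. For this $k$, shrink $U$ so that
$$\mathbb P(|\varphi_kx-\varphi_kx_1|\ge\eta/2)\le0.1\qquad\text{for all }x\in U.$$
For $x,y\in U$, the points $\varphi_kx$ and $\varphi_ky$ then lie in the same $C_i$ with probability at least $0.6$. By (2), $U\times U\subset S$.

By part 1 every pair can reach $U\times U$, so (2) gives $S\supset\mathbb R^N\times\mathbb R^N$. By Theorem A(3), $q=1$ on $G\times G$ for a set $G$ of full measure. Finally, $P_1(x,G)=1$ for every $x$, so
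$$q(x,y)=\mathbb E\,q(\varphi_1x,\varphi_1y)=1\qquad\text{for all }x,y\in\mathbb R^N.\qquad ∎$$

### 4.4 Proof of part 3

Necessity is trivial. For sufficiency, let $U$, $t_j$ and $E$ be as in the definition of weak asymptotic stability.

Let $\nu'$ be the restriction of $\nu$ (§2, Step 3) to the complement of the diagonal. The diagonal is absorbing and $\nu$ is a finite stationary measure, so $\nu'$ is stationary. Stationarity at the times $t_j$ and Fatou's lemma give, for every $\varepsilon>0$,
$$\nu'\{|x-y|<\varepsilon\}\ge\mathbb P(E)\,\nu'(U\times U).$$
Letting $\varepsilon\to0$ gives $\nu'(U\times U)=0$. By part 1 and continuity of paths, every pair reaches $U\times U$ with positive probability at some rational time. Stationarity now forces $\nu'=0$. So $\mu_\omega$ is almost surely a point mass.

Partition $\mathbb R^N$ into countably many Borel sets $B_i$ of diameter less than $\varepsilon$. By (4) and Fatou's lemma,
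$$\liminf_{t\to\infty}\,(\mathbb P\otimes\rho\otimes\rho)\{|\varphi_tx-\varphi_ty|<\varepsilon\}\ \ge\ \liminf_{t\to\infty}\sum_i\mathbb E[\mu^t_\omega(B_i)^2]\ \ge\ \sum_i\mathbb E[\mu_\omega(B_i)^2]=1 .$$
Hence the functions
$$e_t(x)=\int\mathbb E\min(1,|\varphi_tx-\varphi_tz|)\,\rho(dz)$$
tend to $0$ in $L^1(\rho)$. They are bounded by $1$, and $P_1(x,\cdot)\ll\rho$. By the Markov property and the triangle inequality, for all $x,y$,
$$\mathbb E\min(1,|\varphi_{t+1}x-\varphi_{t+1}y|)\le P_1e_t(x)+P_1e_t(y)\longrightarrow0 .\qquad ∎$$

### 4.5 Proof of part 4

Fix $0<\alpha<-\lambda$. We show that $s>0$ for the relation of §4.3. Part 4 then follows from §4.3 by letting $\alpha\uparrow-\lambda$ along a sequence. All integrals below are with respect to $\mathbb P\otimes\rho$.

Choose $m$ with $\int\log\|D\varphi_m\|<-\alpha m$. Put $M=\prod_{j=0}^{m-1}L\circ\Theta^j$. Then $M\ge1$ and $\log M$ is integrable. By induction over unit time intervals, every $\varphi_t^\omega$ with $t\le m$ is defined on the closed ball of radius $1/M(\omega,x)$ about $x$, and its derivative there has norm at most $M(\omega,x)$.

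For $0<r\le1$ put
$$g_r(\omega,x)=\log\sup\{\|D\varphi_m^\omega(y)\|:|y-x|\le r/M(\omega,x)\}.$$
Then $g_r\le\log M$, and $g_r$ decreases to $\log\|D\varphi_m^\omega(x)\|$ as $r\downarrow0$. By monotone convergence we can fix $r$ with $\int g_r<-\alpha m$.

Put $G_k=\sum_{j=0}^{k-1}g_r\circ\Theta^{jm}$ and $M_k=M\circ\Theta^{km}$. By Birkhoff's theorem, there is a set of $(\omega,x)$ of positive measure on which
$$\lim_k G_k/k<-\alpha m\qquad\text{and}\qquad\lim_k\,(\log M_k)/k=0 .$$
On this set, $\delta=\inf_{k\ge0}re^{-G_k}/M_k$ is positive. If $|y-x|\le\delta$, induction and the mean value inequality give
$$|\varphi_{km}y-\varphi_{km}x|\le\delta e^{G_k}\le r/M_k\qquad\text{for all }k.$$
Hence $|\varphi_ty-\varphi_tx|\le\delta M_ke^{G_k}$ for $km\le t\le(k+1)m$, and so $e^{\alpha t}|\varphi_ty-\varphi_tx|\to0$.

Thus $[x]_\omega$ contains a ball for a set of $(\omega,x)$ of positive measure. Since $\rho$ has full support, $s>0$. ∎

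**Remark.** Theorem B(1) depends on the state space being Euclidean. On the circle $\mathbb R/2\pi\mathbb Z$, the equation $dZ=\sin(2Z)\,dt+dW$ keeps antipodal points antipodal for ever.
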